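\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Slice Theorem for transnormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

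\begin{document}

\begin{abstract}
We show that every transnormal system satisfies a bi-Lipschitz Slice Theorem, and that its leaves are spanned by Lipschitz vector fields. The leaves are only assumed to be of class $C^1$, and they need not be closed. This extends the Slice Theorem of Mendes and Radeschi beyond singular Riemannian foliations and, for smooth ambient metrics, answers two questions of Kapovitch and Lytchak about submetries.
\end{abstract}

\maketitle

\section{Introduction}

A partition $\F$ of a Riemannian manifold $M$ into connected submanifolds, its \emph{leaves}, is called a \emph{transnormal system} if a geodesic which is orthogonal to one leaf is orthogonal to all the leaves on its way. The notion is due to Bolton \cite{Bol73}. In this paper the metric of $M$ is smooth, but the leaves are only required to be injectively immersed and of class $C^1$ (see Section \ref{S:prelim}).

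Two classes of transnormal systems have been studied in depth. The first consists of Molino's \emph{singular Riemannian foliations} \cite{Mol88}, where one assumes in addition that the tangent spaces of the leaves are spanned by smooth vector fields. The second consists of the decompositions into components of fibers of \emph{transnormal submetries}, also called manifold submetries \cite{KL22,LW24}. These appear for example in Invariant Theory, through Laplacian algebras \cite{MR20}. They come with no vector fields, and their leaves may fail to be $C^2$.

Mendes and Radeschi \cite[Theorem A]{MR19} proved a Slice Theorem for the first class: a tube around a closed leaf $L$ is foliated diffeomorphic to a bundle over $L$ whose fiber is the \emph{slice foliation} $\F^p_0$. The latter is the partition of the normal space $V=\nu_pL$ obtained by intersecting the leaves with the exponential image of a small ball $V^\epsilon$, taking connected components, and extending by homotheties. Their proof linearizes the smooth vector fields provided by the definition. Later work on local models \cite{AIMS22,MSS26} also takes place in the first class. Kapovitch and Lytchak \cite[Question 1.14]{KL22} asked whether a version of the Slice Theorem holds in the second class. Our main result gives one for all transnormal systems.

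\begin{maintheorem}[Slice Theorem]\label{MT:slice}
Let $\F$ be a transnormal system on $M$, let $L$ be the leaf through $p$, and let $V=\nu_pL$. Then $\F^p_0$ is a well-defined transnormal system on the Euclidean space $V$, invariant under homotheties, and the following hold.
\begin{enumerate}[a)]
\item There is a foliated homeomorphism $\Phi$ from a neighbourhood of the origin in $(T_pL\times V,\,T_pL\times\F^p_0)$ onto a neighbourhood of $p$, with $\Phi(0,v)=\exp_pv$, which is $(1+Cr)$-bi-Lipschitz on the ball of radius $r$ for all small $r$.
\item There are a group $K$ of foliated bi-Lipschitz homeomorphisms of $(V,\F^p_0)$, which preserve the norm and commute with homotheties, and a Lipschitz principal $K$-bundle $Q$ over $L$, such that $\nu L$ with its induced partition is isomorphic to $(Q\times_KV,\,Q\times_K\F^p_0)$.
\item If $M$ is complete and $L$ is closed, then for all small $\epsilon>0$ the $\epsilon$-tube around $L$ is isomorphic to $(Q\times_KV^\epsilon,\,Q\times_K\F^p_0)$.
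\end{enumerate}
\end{maintheorem}

Here homotheties have positive ratio, and an isomorphism is a foliated, locally bi-Lipschitz homeomorphism which respects the projection to $L$ and the distance to $L$. The group $K$ is described in Section \ref{S:slice}. Its linear elements form the structure group of \cite{MR19}.

For transnormal submetries, it was known that the foot point projection to $L$ restricts to a fiber bundle on each individual nearby leaf \cite[Section 12]{KL22}. Lytchak and Wilking \cite{LW24} constructed slices at points lying over codimension one strata of the base. The main ingredient in the proof of Theorem \ref{MT:slice} is the next result, which answers \cite[Question 1.15]{KL22}.\footnote{The paper \cite{KL22} also allows ambient metrics of low regularity, which we do not consider.}

\begin{maintheorem}[Lipschitz vector fields]\label{MT:fields}
Let $\F$ be a transnormal system on $M$. Then its leaves are of class $C^{1,1}$, and every vector tangent to a leaf extends to a compactly supported Lipschitz vector field on $M$ which is tangent to all leaves.
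\end{maintheorem}

Both regularity statements are optimal (Remark \ref{R:sharp}). The proof is an induction in which the geodesic flow carries information from less singular points to more singular ones. The vector fields themselves are produced by the finiteness principle for Lipschitz selections of Fefferman and Shvartsman \cite{FS18}.

We give two applications. Lytchak and Wilking \cite[Section 1.4]{LW24} ask how much of the theory of submetries extends to transnormal systems with non-closed $C^1$ leaves. In addition to the theorems above, we have:

\begin{maintheorem}[Leaf closures]\label{MT:closure}
If $M$ is complete, the leaf closures of a transnormal system are the fibers of a transnormal submetry. In particular, Theorems \ref{MT:slice} and \ref{MT:fields} apply to them.
\end{maintheorem}

This is the analogue of Molino's conjecture, proved for singular Riemannian foliations in \cite{AR17}. For leaves spanned by $C^1$ vector fields, the first sentence is contained in \cite[Proposition 18.3]{LW24}.

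The second application recovers the smooth conclusion of \cite{MR19} under a weaker hypothesis.

\begin{maintheorem}\label{MT:smooth}
Let $\F$ be a transnormal system with smooth leaves, and $L$ a leaf. Suppose that for all $q\in L$, each vector in $T_qL$ extends to a vector field which is tangent to the leaves and differentiable at the single point $q$. Then Theorem \ref{MT:slice} holds with diffeomorphisms, and with $K\cap\OO(V)$ in place of $K$. If every leaf has this property, then $\F$ is a singular Riemannian foliation.
\end{maintheorem}

It is a well-known problem whether every transnormal system with smooth leaves is a singular Riemannian foliation, see \cite{Wil07,KL22,LW24}. We do not solve it. Theorem \ref{MT:fields} settles its Lipschitz version, and Theorem \ref{MT:smooth} shows that what remains is differentiability at one prescribed point.

The paper is organized as follows. Section \ref{S:prelim} contains definitions and general tools. In Section \ref{S:slices} we construct the slice foliation without using vector fields. Theorem \ref{MT:fields} is proved in Section \ref{S:fields}, Theorem \ref{MT:slice} in Section \ref{S:slice}, and the applications in Section \ref{S:appl}.

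\section{Preliminaries}\label{S:prelim}

Throughout, $M$ is a smooth connected Riemannian manifold of dimension $n$, not necessarily complete. We write $d_Z$ for the distance to a subset $Z$, and $C$ for constants that may change from line to line. A \emph{convex ball} is a strongly convex open ball, so small that $d(\cdot,\cdot)^2$ is smooth on it and uniformly convex in each variable.

\begin{definition}
A \emph{transnormal system} $\F$ is a partition of $M$ into connected, injectively immersed $C^1$ submanifolds without boundary, called leaves, such that a geodesic which is normal to the leaves at one time is normal to them at all times.
\end{definition}

The tangent space at $q$ to the leaf $L_q$ is the \emph{vertical} space $\V_q$. Its orthogonal complement is the \emph{horizontal} space $\Hor_q$. A continuous path in $M$ is \emph{leafwise} if it lies in one leaf. A continuous map is \emph{foliated} if it takes leafwise paths to leafwise paths. For a \emph{foliated homeomorphism} we require the same of the inverse. A continuous function on an open set $O$ is \emph{basic} if it is constant along all $C^1$ curves of leaves that lie in $O$. Thus a $C^1$ function is basic if and only if its gradient is horizontal.

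\begin{lemma}\label{L:basic}
Let $O\subset M$ be open.
\begin{enumerate}[a)]
\item Let $f$ be continuous on $O$. Suppose that near each $q\in O$ there is a smooth function $\bar f\geq f$ with $\bar f(q)=f(q)$ and $\nabla\bar f(q)\in\Hor_q$. Then $f$ is basic.
\item If every $q\in O$ is joined to $Z$ by a horizontal geodesic of length $d_Z(q)$, then $d_Z$ is basic on $O$.
\item Leafwise paths are continuous in the topology of the leaf. A path is leafwise if and only if every basic function is locally constant along it, where defined.
\end{enumerate}
\end{lemma}

A shortest geodesic to $Z$ is horizontal whenever $Z$ contains a neighbourhood, in the leaf, of its endpoint. So b) applies near $p$ if $Z$ is a compact disc around $p$ in $L_p$. It applies on all of $M$ if $M$ is complete and $Z$ is a closed union of leaves.

\begin{proof}
a) Along a $C^1$ curve in a leaf, traversed in either direction, the upper right Dini derivative of $f$ is everywhere nonpositive. Hence $f$ is constant along it.

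b) Apply a) to $d_Z^2$. If $d_Z(q)>0$, take $\bar f=(d_Z(z)+d(z,\cdot))^2$, with $z\neq q$ on the given geodesic and close to $q$. Otherwise take $\bar f=d(q,\cdot)^2$.

c) Let $c$ be a path, $p=c(t_0)$, and $D$ a compact disc around $p$ in $L_p$. Let $O$ be a neighbourhood of $p$ on which $d_D$ is basic. As $L_p\cap O$ has countably many components in the leaf topology, $d_D$ takes countably many values on it. So if $c$ is leafwise, then $d_D\circ c$ vanishes near $t_0$. This gives the first statement and the ``only if'' part. Conversely, if $d_D\circ c$ is constant near $t_0$, then $c$ stays in $D$ near $t_0$.
\end{proof}

By c), uniform limits of leafwise paths are leafwise, and locally uniform limits of foliated maps are foliated. Moreover, a continuous map $\Psi$ is foliated if and only if $g\circ\Psi$ is basic for every basic function $g$. Our source of foliated maps is the next lemma, whose proof is the envelope argument of Danskin \cite{Dan66}.

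\begin{lemma}[Minimizers]\label{L:min}
Let $f$ be basic on a convex ball $O$, let $O'\subset O$ be open, and let $\Psi:O'\to O$ be continuous. Suppose that for each $q\in O'$, the point $\Psi(q)$ is the unique minimum point of $f+\frac12d(\cdot,q)^2$ in $O$. Then $\Psi$ is foliated.
\end{lemma}

\begin{proof}
Fix $q_0\in O'$, and let $g$ be basic in a neighbourhood of a compact ball $\bar B\subset O$ centered at $\Psi(q_0)$. Put
\[
\mu_\epsilon(q)=\min_{y\in\bar B}\left(f(y)+\epsilon g(y)+\tfrac12d(y,q)^2\right).
\]
For $(q,\epsilon)$ close to $(q_0,0)$, any minimum point $y_\epsilon$ is interior to $\bar B$. Since $f+\epsilon g$ is basic, the geodesic from $y_\epsilon$ to $q$ is horizontal. By Lemma \ref{L:basic}a), $\mu_\epsilon$ is basic on a fixed neighbourhood of $q_0$. For $\epsilon>0$ we have
\[
g(y_\epsilon)\leq\frac{\mu_\epsilon(q)-\mu_0(q)}{\epsilon}\leq g(\Psi(q)),
\]
and $y_\epsilon\to\Psi(q)$ as $\epsilon\to0$, by uniqueness. So the continuous function $g\circ\Psi$ is a pointwise limit of basic functions near $q_0$, and is therefore basic.
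\end{proof}

Finally, we will need the following result \cite[Theorem 1.1]{FS18}. A \emph{selection} of a set-valued map $F$ is a map $f$ with $f(q)\in F(q)$ for all $q$.

\begin{theorem}[Finiteness principle]\label{T:finite}
Let $F$ assign to each point of a metric space a nonempty compact convex subset of $\R^n$. Suppose that the restriction of $F$ to any set of at most $2^n$ points has a $\lambda$-Lipschitz selection. Then $F$ has a $\gamma\lambda$-Lipschitz selection, where $\gamma$ depends only on $n$.
\end{theorem}

\section{Slice foliations}\label{S:slices}

In this section we extend to transnormal systems some facts that are classical for singular Riemannian foliations \cite[Chapter 6]{Mol88}. Subsection \ref{SS:reg} shows that leaves are $C^{1,1}$. Subsection \ref{SS:hom} proves a Homothetic Transformation Lemma. In Subsection \ref{SS:closed} we show that limits of horizontal vectors are horizontal, and we define the slice foliation.

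\subsection{Regularity of the leaves}\label{SS:reg}

Fibers of submetries have positive reach \cite[Theorem 1.1]{KL22}. The following proof localizes the idea behind that result, which is to compare the distance to a leaf with a semiconvex function.

\begin{proposition}\label{P:C11}
The leaves of a transnormal system are of class $C^{1,1}$.
\end{proposition}

\begin{proof}
We may assume $0<\dim L_p<n$. Let $D$ be a compact disc around $p$ in $L_p$, and put $\rho=d_D$. Choose $R$ so that $B(p,6R)$ is a relatively compact convex ball on which $\rho$ is basic. Let $\Lambda(s)$ be the set of unit vectors $w\in\Hor_p$ with $\rho(\exp_psw)=s$. These sets increase as $s$ decreases, so for small $r$ the set $\Lambda(r)$ is $\frac12$-dense in their union. Fix such an $r<R$, small enough that $Z_r=\{\rho\geq r\}$ is within distance $2r$ of $p$. By Lemma \ref{L:basic}, $g=r-d_{Z_r}$ is basic on $B(p,R)$. Clearly $g\leq\rho$.

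We claim that $g(q)\geq\rho(q)/2$ for all $q\notin D$ close to $p$. Put $s=\rho(q)$ and
\[
Z=\{y\in B(p,R)\ |\ \rho(y)=s,\ g(y)=g(q)\}.
\]
Then $d_Z$ is basic on $B(p,R/4)$. It equals $s$ at a point of $D$ nearest to $q$, and hence also at $p$. Therefore $Z$ contains a point $\exp_psw$ with $w\in\Lambda(s)$. Choose $w_0\in\Lambda(r)$ with $|w-w_0|\leq\frac12$. Then
\[
g(q)=g(\exp_psw)\geq r-d(\exp_psw,\exp_prw_0)=s\langle w,w_0\rangle+O(s^2)\geq s/2 ,
\]
which proves the claim.

Near $p$, the function $g$ is a supremum of uniformly $C^2$ functions, so it is semiconvex in a chart. Let $x,x'\in D$ be close to $p$, and $e=x'-x$. Since $g\leq0$ on $D$, semiconvexity gives $g(x+te)\leq Ct|e|^2$ for $0\leq t\leq1$. By the claim, $\rho(x+te)\leq 2Ct|e|^2$. Letting $t\to0$ we get
\[
\dist(x'-x,T_xD)\leq C|x'-x|^2 .
\]
Thus $D$ is locally the graph of a $C^1$ function whose first order Taylor remainders are uniformly quadratic. Such a function is $C^{1,1}$.
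\end{proof}

\subsection{Homothetic transformations}\label{SS:hom}

Let $E_p\subset\Hor_p$ be the space of gradients at $p$ of basic $C^{1,1}$ functions defined near $p$, and set
\[
m(p)=\dim E_p .
\]
All our inductions will be on this number. Fix $p$, and write $L=L_p$, $k=\dim L$, $m=m(p)$ and $V=\Hor_p=E_p\oplus N$, an orthogonal sum. Choose basic $C^{1,1}$ functions $f_1,\ldots,f_m$ whose gradients at $p$ form an orthonormal basis of $E_p$.

We use normal coordinates at $p$, with values in $T_pM=\R^k\times E_p\times N$, and call them the \emph{smooth chart}. A neighbourhood $P$ of $p$ in $L$ is a graph over $\R^k=\V_p$, with $C^{1,1}$ parametrization $\iota$. Extend an orthonormal basis of $V$ to a Lipschitz orthonormal frame $\nn_i(x)$ of $\nu P$, and define
\[
\Theta(x,v)=\exp_{\iota(x)}\Big(\sum v_i\nn_i(x)\Big),\qquad (x,v)\in\R^k\times V .
\]
In the smooth chart, $\exp_q\xi-q-\xi$ is smooth and vanishes to second order at $\xi=0$. It follows that
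\begin{equation}\label{E:theta}
\Lip(\Theta-\id)\leq Cr\quad\text{on the ball of radius }r .
\end{equation}
So $\Theta$ is a bi-Lipschitz homeomorphism between neighbourhoods of $0$ and $p$. We call $(x,v)$ \emph{adapted coordinates}, and write $v=(a,w)\in E_p\times N$. We use them on a small box $\Omega=\{|x|,|v|<\epsilon\}$, on which $\Lip(\Theta-\id)\leq1/100$.

By injectivity of $\Theta$, the unique point of $P$ nearest to $\Theta(x,v)$ is $\iota(x)$, and $d_P=|v|$. The gradient of
\[
\phi=\tfrac12d_P^2
\]
at $\Theta(x,v)$ is the velocity of $t\mapsto\Theta(x,tv)$ at $t=1$. Hence $\phi$ is a basic $C^{1,1}$ function. In particular $\phi$ is constant along $C^1$ curves with vertical velocity. As $p$ is arbitrary, \emph{integral curves of Lipschitz vertical vector fields are leafwise}.

\begin{lemma}[Homothetic Transformation Lemma]\label{L:hom}
For a suitable choice of the frame $\nn_i$, the functions $a$ and $|w|$ are basic, and for all $\lambda>0$ and $b\in E_p$ the map
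\[
(x,a,w)\mapsto(x,\lambda a+b,\lambda w)
\]
is foliated wherever it is defined.
\end{lemma}

\begin{proof}
We may assume that $\Theta(\Omega)$ is relatively compact in a convex ball on which everything above holds. Let $h_\lambda(x,v)=(x,\lambda v)$. If $s=d_P(y)$ and $s_0=d_P(q)$, then
\begin{equation}\label{E:hom}
\frac{1-\lambda}{\lambda}\,\phi(y)+\frac12d(y,q)^2\geq\frac{1-\lambda}{2\lambda}\,s^2+\frac12(s-s_0)^2 .
\end{equation}
The right-hand side has its unique minimum at $s=\lambda s_0$. Equality holds exactly when $y$ and $q$ lie on a common shortest geodesic to $P$. So $h_\lambda(q)$ is the unique minimum point of the left-hand side, and $h_\lambda$ is foliated by Lemma \ref{L:min}.

Now let $f=\sum b_if_i$. For small $t>0$ the function $-tf+\frac12d(\cdot,q)^2$ is uniformly convex. It has a unique minimum point $y_t(q)$, which depends continuously on $q$, and $y_t(q)=q+t\nabla f(q)+O(t^2)$ in the smooth chart. The map $y_t$ is foliated by Lemma \ref{L:min}. Let $\beta(x)\in V$ be the coordinate vector of the normal vector $\nabla f(\iota(x))$. Then
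\[
y_t(\Theta(x,t\lambda v))=\Theta\big(x,t(\lambda v+\beta(x))\big)+O(t^2).
\]
Since $\Theta^{-1}$ is Lipschitz, $h_{1/t}\circ y_t\circ h_{t\lambda}$ converges locally uniformly, as $t\to0$, to the map $(x,v)\mapsto(x,\lambda v+\beta(x))$. This map is therefore foliated.

As $|v|$ is basic, so is $|v+\beta(x)|$, locally and for small $b$. Taking $v=0$ and polarizing, we see that the $\nabla f_i$ are orthonormal along $P$. We choose them as the first $m$ vectors of the frame, so that $\beta(x)=b$. Then $|v+b|^2-|v|^2$ is basic for all small $b$, and hence $a$ and $|w|$ are basic.
\end{proof}

We fix such a frame. By Lemma \ref{L:hom}, each set $P_a=\{\Theta(x,a,0)\ |\ |x|<\epsilon\}$ is a $k$-dimensional open piece of a leaf.

\begin{lemma}\label{L:jump}
If $\zeta\in T_pM\setminus(\V_p\oplus E_p)$, then $m(\exp_pt\zeta)>m(p)$ for all small $t>0$, locally uniformly in $\zeta$.
\end{lemma}

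\begin{proof}
At $\exp_pt\zeta$, the gradients of $f_1,\ldots,f_m$ converge to a basis of $E_p$ as $t\to0$. By \eqref{E:theta}, the gradient of $\phi/t$ converges to the $V$-component of $\zeta$, which is not in $E_p$.
\end{proof}

\subsection{Horizontal vectors and the slice foliation}\label{SS:closed}

For singular Riemannian foliations the next statement is immediate from the definition. For submetries, compare \cite[Section 12]{KL22}.

\begin{proposition}\label{P:closed}
The set $\Hor$ of all horizontal vectors is closed in $TM$. Equivalently, for every $u\in\V_p$ we have $\dist(u,\V_q)\to0$ as $q\to p$.
\end{proposition}

\begin{proof}
The set $\mathcal B=\overline{\Hor}\setminus\Hor$ is invariant under the geodesic flow. Suppose it is nonempty, and choose $\eta\in\mathcal B$ whose foot point $p$ has the largest possible value of $m$. By Lemma \ref{L:jump}, $\mathcal B\cap T_pM\subset\V_p\oplus E_p$.

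Choose $q_j\to p$ such that $\Hor_{q_j}$ converges to a subspace $W$ containing $\eta$. Then $W$ lies in the union of the two subspaces $\Hor_p$ and $\V_p\oplus E_p$, and not in the first one. Hence $W\subset\V_p\oplus E_p$.

Write $q_j=\Theta(x_j,a_j,w_j)$, and let $z_j$ be a point of $P_{a_j}$ nearest to $q_j$. By \eqref{E:theta}, $\Hor_{z_j}\to\Hor_p$. Since $W\neq\Hor_p$, we have $z_j\neq q_j$ for large $j$. The segments from $z_j$ to $q_j$ are horizontal, so their directions subconverge to a unit vector in $W\cap\Hor_p\subset E_p$. But $z_j$ and $q_j$ have the same $a$-coordinate, so by \eqref{E:theta} this vector lies in $\V_p\oplus N$. This is a contradiction.
\end{proof}

The sets $S_x=\Theta(x,\cdot)$ are smooth submanifolds, which we call \emph{slices}. The constant fields $e_1,\ldots,e_k$ of the smooth chart, together with the fields $\partial\Theta/\partial v_i$, form a Lipschitz frame of $TM$. We call it the \emph{adapted frame}. Unless we refer to the smooth chart, we write points in adapted coordinates and vectors in the adapted frame. Thus $\V_q$ is a subspace of $\R^k\times V$, and we put
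\[
\W_q=\V_q\cap V .
\]
By Proposition \ref{P:closed}, after shrinking $\Omega$, each $\V_q$ contains the graph of a linear map $\R^k\to V$ of norm at most $1/10$. So the leaves meet the slices transversally, in submanifolds with tangent spaces $\W_q$. Also, every covector on $V$ that annihilates $\W_q$ extends to a covector of comparable norm that annihilates $\V_q$, and
\begin{equation}\label{E:trans}
\dist(s,\W_q)\leq2\dist(s,\V_q)\qquad\text{for }s\in V .
\end{equation}
Lemma \ref{L:hom} gives, for $\lambda>0$,
\begin{equation}\label{E:cone}
\W_{(x,a,\lambda w)}=\W_{(x,0,w)},\qquad \W_{(x,a,0)}=0 .
\end{equation}

\begin{definition}
A path $c:[0,1]\to\nu L$ is \emph{leafwise} if $\exp(tc)$ is leafwise for all small $t>0$. Two points of $\nu L$ lie in the same leaf of the \emph{induced partition} $\nu\F$ if they are joined by a leafwise path. Two points of $V=\nu_pL$ lie in the same leaf of the \emph{slice foliation} $\F^p_0$ if they are joined by a leafwise path in $V$.
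\end{definition}

Leafwise paths have constant norm, and remain leafwise under homotheties. By Lemma \ref{L:hom}, a path in $\Omega$, viewed in $\nu L$, is leafwise if and only if its exponential image is. So near the origin the leaves of $\F^p_0$ are the components of the intersections of leaves with $S_0$.

\begin{proposition}\label{P:slice}
The slice foliation $\F^p_0$ is a transnormal system on the Euclidean space $V$.
\end{proposition}

\begin{proof}
Let $h\in V$ be orthogonal to $\W_{(0,v)}$. We have to show that $h\perp\W_{(0,v+h)}$, and by scaling we may assume that $v$ and $h$ are small. For $\lambda>0$, let $\eta_\lambda$ be the horizontal vector at $(0,\lambda v)$ with $\langle\eta_\lambda,\partial\Theta/\partial v_i\rangle=h_i$. By Proposition \ref{P:closed}, $\eta_\lambda\to h$ as $\lambda\to0$. At time $\lambda$, the geodesic with initial velocity $\eta_\lambda$ reaches a point $(x_\lambda,\lambda v_\lambda)$ with $(x_\lambda,v_\lambda)\to(0,v+h)$. Its velocity there is horizontal and tends to $h$. Hence there are vectors $h_\lambda\to h$ in $V$ orthogonal to $\W_{(x_\lambda,\lambda v_\lambda)}=\W_{(x_\lambda,v_\lambda)}$. By Proposition \ref{P:closed} and \eqref{E:trans}, every vector of $\W_{(0,v+h)}$ is a limit of vectors in these spaces, and so it is orthogonal to $h$.
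\end{proof}

\section{Lipschitz vector fields}\label{S:fields}

This section is devoted to Theorem \ref{MT:fields}. One would like to construct vector fields away from the most singular leaves by induction, and then to extend them inwards by homotheties. But the homotheties are only Lipschitz, so they do not take Lipschitz vector fields to Lipschitz vector fields. They do so for fields tangent to the slices, which we treat in Subsection \ref{SS:tangent}. The remaining directions are treated in Subsection \ref{SS:transverse}. Combining the two requires a stronger inductive statement, which we formulate first.

\subsection{The inductive statement}\label{SS:induction}

Let $\D=(\D_q)$ be a family of linear subspaces of a Euclidean space, indexed by an open subset of $\R^n$. A \emph{section} of $\D$ is a Lipschitz map $X$ with $X(q)\in\D_q$ for all $q$. We write $\|X\|=\sup|X|+\Lip(X)$.

\begin{definition}\label{D:ext}
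The family $\D$ has the \emph{extension property} at $p$ if for every neighbourhood $U$ of $p$ there are a neighbourhood $U'\subset U$ of $p$ and a constant $C$ such that the following holds. Suppose that $q\in U'$, $A>0$, $\delta\geq0$, and that a vector $s$ satisfies
\[
|s|\leq A,\qquad \dist(s,\D_y)\leq A(\delta+|y-q|)\quad\text{for all }y\in U .
\]
Then there is a section $X$ with compact support in $U$, such that $\|X\|\leq CA$ and $|X(q)-s|\leq CA\delta$.
\end{definition}

Extension of tangent Lipschitz fields is also a central theme in Mostowski's Lipschitz stratifications \cite{Mos85}, but we use no results from that theory. It suffices to check Definition \ref{D:ext} for small $U$ and $A=1$. The property is invariant under bi-Lipschitz changes of coordinates and Lipschitz changes of frame. It holds for $\R^k\oplus\D$ if and only if it holds for $\D$.

Call a point $q\in M$ \emph{good} if
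\begin{enumerate}[(i)]
\item every vector of $\V_q$ extends to a Lipschitz vertical field near $q$, and
\item the family $\V$ has the extension property at $q$.
\end{enumerate}
We will show that all points are good. Suppose not, and \emph{for the rest of this section fix a point $p$ which is not good, with $m(p)$ as large as possible}. We use the notation of Section \ref{S:slices} at $p$.

If $q\in\Omega$ satisfies (i), then near $q$ there are Lipschitz vertical fields
\begin{equation}\label{E:Xi}
X_i=(e_i,Ze_i),\quad i=1,\ldots,k,\qquad\text{where } Z(y):\R^k\to V \text{ has norm}\leq1/5 .
\end{equation}
Indeed, we can prescribe such values at $q$, with norm at most $1/10$, and then multiply by the inverse of the matrix of $\R^k$-components. In the frame formed by the $X_i$ and the $\partial\Theta/\partial v_i$ we have $\V=\R^k\oplus\W$. So, given (i), condition (ii) is equivalent to the extension property of $\W$ at $q$.

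By Lemma \ref{L:jump}, there is $r>0$ such that the points $(0,0,w)$ with $0<|w|\leq r$ are good. We take $r$ much smaller than $\Omega$, and put
\[
\Sigma=\{(0,0,w)\ |\ |w|=r\}.
\]
A partition of unity yields fields \eqref{E:Xi} on a neighbourhood of $\Sigma$. Constants may depend on $r$ and on these fields. If $N=0$, then $\Sigma$ is empty and only the case $w=0$ occurs below.

\subsection{Vector fields tangent to the slices}\label{SS:tangent}

Let $\angle(W,W')$ denote the Hausdorff distance between the unit balls of two subspaces. It equals the norm of the difference of the orthogonal projections, so it does not change when we pass to annihilators.

\begin{lemma}\label{L:compare}
For $x,x'$ close to $0$ and $|w|\leq 2r$, there is $w'$ with $|w'|=|w|$ and
\[
|w-w'|+\angle\big(\W_{(x,0,w)},\W_{(x',0,w')}\big)\leq C|x-x'| .
\]
\end{lemma}

\begin{proof}
By \eqref{E:cone} we may assume $|w|=r$. Put $q=(x,0,w)$. For small $t\in\R^k$, let $\psi_t$ be the time one map of the field $\sum t_iX_i$. In the smooth chart this field is within $|t|/4$ of $(t,0)$. So the $x$-coordinate $x(t)$ of $\psi_t(q)$ satisfies $|x(t)-x-t|\leq|t|/2$. By Brouwer's theorem, $t\mapsto t-x(t)+x'$ has a fixed point $t$ in the ball of radius $2|x-x'|$. Since $a$ and $|w|$ are basic, $q'=\psi_t(q)$ has the form $(x',0,w')$ with $|w'|=r$, and $|q-q'|\leq C|t|$.

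By Gronwall's inequality, $\Lip(\psi_{\pm t}-\id)\leq C|t|$ in the smooth chart. The mutually inverse maps $\psi_{\pm t}$ preserve each leaf. Taking difference quotients along curves in the leaf, we obtain $\angle(\V_q,\V_{q'})\leq C|t|$. The same bound holds in the adapted frame, which is Lipschitz. Now \eqref{E:trans} gives the bound for $\W$.
\end{proof}

\begin{lemma}\label{L:ext}
The family $\W$ has the extension property at $p$.
\end{lemma}

\begin{proof}
We may take $U=\{|x|,|a|,|w|<\sigma\}$ with $\sigma$ small. Put
\[
\tilde U=\{|x|<\sigma,\ |a|<\sigma,\ r/2<|w|<2r\}.
\]
The set $\Sigma$ is compact and consists of good points. So the conclusion of Definition \ref{D:ext} holds for $\W$ and $\tilde U$, with a single constant, at all points of a neighbourhood $\tilde U'$ of $\Sigma$.

Let $q=(x,a,w)$ be close to $0$, and let $s,\delta$ be as in Definition \ref{D:ext}, with $A=1$. Taking $y=(x,a,0)$ gives $|s|\leq\delta+|w|$. If $|w|\leq\delta$, then $X=0$ will do. Otherwise put
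\[
\lambda=|w|/r,\qquad \tilde q=(x,0,w/\lambda)\in\tilde U',\qquad \tilde s=s/\lambda ,
\]
so that $|\tilde s|\leq2r$. For $\tilde y=(x',a',w')\in\tilde U$, Lemma \ref{L:compare} gives $w''$ with $|w''|=|w'|$ and
\[
|w''-w'|+\angle\big(\W_{\tilde y},\W_{(x,0,w'')}\big)\leq C|x-x'| .
\]
The hypothesis at $y=(x,a,\lambda w'')\in U$, together with \eqref{E:cone}, says that
\[
\dist\big(\tilde s,\W_{(x,0,w'')}\big)\leq\delta/\lambda+|w''-w/\lambda| .
\]
Hence $\dist(\tilde s,\W_{\tilde y})\leq\delta/\lambda+C|\tilde y-\tilde q|$ for all $\tilde y\in\tilde U$. We obtain a section $\tilde X$ of $\W$, compactly supported in $\tilde U$, with $\|\tilde X\|\leq C$ and $|\tilde X(\tilde q)-\tilde s|\leq C\delta/\lambda$. Extend it by zero, and set
\[
X(x',a',w')=\chi(a')\,\lambda\,\tilde X(x',0,w'/\lambda),
\]
where $\chi$ is a fixed cutoff function, supported in $\{|a'|<\sigma\}$ and equal to $1$ near $0$. By \eqref{E:cone} this is a section of $\W$. It is compactly supported in $U$, and satisfies $\|X\|\leq C$ and $|X(q)-s|\leq C\delta$.
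\end{proof}

\subsection{Vector fields transverse to the slices}\label{SS:transverse}

The next lemma would be immediate if $p$ satisfied (i), by pairing with vertical fields as in \cite[Section 3]{Wil07}. We use the geodesic flow to move the question to a point where such fields are available.

\begin{lemma}[Secants]\label{L:secant}
Work in the smooth chart. Let $q_j,q_j'\to p$, and let $\eta_j\in\Hor_{q_j}$ and $\eta_j'\in\Hor_{q_j'}$ be bounded. Suppose that $\delta_j>0$ and
\[
(q_j-q_j')/\delta_j\to0,\qquad(\eta_j-\eta_j')/\delta_j\to\zeta .
\]
Then $\zeta\in\Hor_p$.
\end{lemma}

\begin{proof}
We pass to subsequences freely. Subtracting from $\eta_j$ and $\eta_j'$ the same bounded linear combination of the Lipschitz horizontal fields $\nabla f_i$ changes their difference by $o(\delta_j)$. So we may assume $\eta_j\perp\nabla f_i(q_j)$ for all $i$. If $\eta_j/\delta_j$ is bounded, then so is $\eta_j'/\delta_j$, and we conclude by Proposition \ref{P:closed}. Assume therefore that $|\eta_j|/\delta_j\to\infty$.

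For small $\eta\in N$, put $y=\exp_p\eta$ and $\xi=\nabla\phi(y)$. The linear map $d(\exp_y)_{-\xi}$ tends to the identity as $\eta\to0$. By Proposition \ref{P:closed}, we can fix $t\in(0,r]$ such that, whenever $|\eta|=t$,
\begin{equation}\label{E:inj}
d(\exp_y)_{-\xi}\ \text{ maps no nonzero vector of $\Hor_y$ into $\V_p$.}
\end{equation}
Multiply $\eta_j,\eta_j',\delta_j$ by $t/|\eta_j|$. This factor is bounded away from zero, so the hypotheses persist. Now $\delta_j\to0$, and $\eta_j,\eta_j'$ converge to the same vector $\eta\in N$ of length $t$. The corresponding point $y$ is good.

Let $G$ be the time one map of the geodesic flow, so that $G(p,\eta)=(y,\xi)$. Define
\[
(y_j,\xi_j)=G(q_j,\eta_j),\qquad\theta_j=\xi_j-\nabla\phi(y_j),\qquad(z_j,\nu_j)=G^{-1}(y_j,\nabla\phi(y_j)),
\]
and likewise with primes. Then $\theta_j$ is horizontal and tends to $0$, while $z_j\in P$ and $\nu_j$ is normal to $P$. All these quantities are Lipschitz functions of $(q_j,\eta_j)$. So we may assume that $(\theta_j-\theta_j')/\delta_j$ has a limit $\dot\theta$, and we define $\dot z$ and $\dot\nu$ in the same way. As $G^{-1}$ is of class $C^1$,
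\begin{equation}\label{E:split}
(0,\zeta)=(\dot z,\dot\nu)+dG^{-1}_{(y,\xi)}(0,\dot\theta).
\end{equation}

Let $\alpha$ be the $1$-form dual to a Lipschitz vertical field near $y$. Since $\alpha_{y_j}(\theta_j)=\alpha_{y_j'}(\theta_j')=0$,
\[
\alpha_{y_j}(\theta_j-\theta_j')=(\alpha_{y_j'}-\alpha_{y_j})(\theta_j')=O(\delta_j|\theta_j'|)=o(\delta_j).
\]
As $y$ is good, this shows $\dot\theta\in\Hor_y$. Clearly $\dot z\in\V_p$, and the first component of \eqref{E:split} reads $\dot z=d(\exp_y)_{-\xi}\dot\theta$. By \eqref{E:inj}, $\dot\theta=0$ and $\dot z=0$. Hence $\zeta=\dot\nu$. Finally, the tangent spaces of $P$ vary in a Lipschitz way and $|z_j-z_j'|=o(\delta_j)$, so $\dot\nu$ is normal to $P$.
\end{proof}

\begin{corollary}\label{C:gap}
For $q,q'$ close to $p$ we have
\[
\angle(\V_q,\V_{q'})\leq C\big(|q-q'|+\angle(\W_q,\W_{q'})\big).
\]
\end{corollary}

\begin{proof}
Otherwise there are $q_j,q_j'\to p$ such that $\alpha_j=\angle(\V_{q_j},\V_{q_j'})$ is positive, and $\epsilon_j=|q_j-q_j'|+\angle(\W_{q_j},\W_{q_j'})$ is $o(\alpha_j)$. Exchanging the two points if necessary, there is a unit covector $\omega_j$ that annihilates $\V_{q_j}$ and has distance $\alpha_j$ from the annihilator of $\V_{q_j'}$. Its restriction to $V$ is within $\epsilon_j$ of a covector annihilating $\W_{q_j'}$. Extend the latter to a bounded covector $\omega_j'$ annihilating $\V_{q_j'}$.

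Then $\delta_j=|\omega_j-\omega_j'|\geq\alpha_j$, so $(\omega_j-\omega_j')/\delta_j$ subconverges to a unit covector that vanishes on $V$. Let $\eta_j,\eta_j'$ be the horizontal vectors dual to $\omega_j,\omega_j'$. The metric and the adapted frame are Lipschitz, and standard at $p$. So, in the smooth chart, $(\eta_j-\eta_j')/\delta_j$ subconverges to a unit vector of $\V_p$. This contradicts Lemma \ref{L:secant}.
\end{proof}

\begin{lemma}[Lifts]\label{L:lift}
Let $e\in\R^k$ be a unit vector. There are a neighbourhood $U$ of $p$ and vectors $u_q\in e+V$, for $q\in U$, such that
\[
|u_q|\leq C,\qquad\dist(u_q,\V_y)\leq C|y-q|\quad\text{for all }q,y\in U .
\]
In particular $u_q\in\V_q$.
\end{lemma}

\begin{proof}
First let $x$ be a point near $0$ at which the frame $\nn_i$ is differentiable. Then $\Theta$ is differentiable at $(x,v)$ for every $v$. In the adapted frame its differential has the form
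\[
J(v)=\begin{pmatrix}J_1(v)&0\\ J_2(v)&\id\end{pmatrix}.
\]
This matrix is close to the identity, and it is Lipschitz in $v$ with a constant independent of $x$. Put $\tilde\V_v=J(v)^{-1}\V_{(x,v)}$.

For $|w|=r$, the vectors $J(0,w)^{-1}X_i(x,0,w)$ span the graph of a linear map $B_w:\R^k\to V$. This graph lies in $\tilde\V_{(0,w)}$, and $B_w$ takes values in $N$ because $a$ is basic. Set $B_{\lambda w}=\lambda B_w$ for $\lambda\geq0$. Then $w\mapsto B_w$ is Lipschitz, uniformly in $x$. The foliated maps of Lemma \ref{L:hom}, viewed in $M$, are differentiable at the points of $S_x$, and so they take vertical vectors there to vertical vectors. Therefore the graph of $B_w$ lies in $\tilde\V_{(a,w)}$ for all small $a$ and $w\neq0$. For $w=0$ the same is true, because $P_a$ lies in a leaf. Consequently, for $v=(a,w)$, the formula
\[
Y_x(v)=J(v)\big(J_1(v)^{-1}e,\ B_wJ_1(v)^{-1}e\big)
\]
defines a vector in $\V_{(x,v)}\cap(e+V)$. As a function of $v$ it satisfies $\|Y_x\|\leq C$.

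For $q=(x,v)$ put $u_q=Y_x(v)$. Given $y$ near $p$, Lemma \ref{L:compare}, \eqref{E:cone} and Corollary \ref{C:gap} provide a point $y'\in S_x$ with
\[
|y-y'|+\angle(\V_y,\V_{y'})\leq C|y-q| .
\]
Hence $\dist(u_q,\V_y)\leq|u_q-u_{y'}|+C\angle(\V_y,\V_{y'})\leq C|y-q|$.

By Rademacher's theorem, $u_q$ is now defined for a dense set of points $q$. At any other point, take a subsequential limit. The two inequalities pass to the limit, for each fixed $y$.
\end{proof}

The vectors $u_q$ need not depend continuously on $q$. We now correct them with vector fields tangent to the slices.

\begin{proof}[Proof of Theorem \ref{MT:fields}]
Take $e$, $U$ and $u_q$ as in Lemma \ref{L:lift}, and let $U'\subset U$ be given by Lemma \ref{L:ext}. For $q,q'\in U'$, the vector $s=u_q-u_{q'}$ lies in $V$. By \eqref{E:trans}, it satisfies $\dist(s,\W_y)\leq C(|q-q'|+|y-q'|)$ for all $y\in U$. So there is a section $X_{q,q'}$ of $\W$ with
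\begin{equation}\label{E:edge}
\|X_{q,q'}\|\leq C_0,\qquad|u_{q'}+X_{q,q'}(q')-u_q|\leq C_0|q-q'| .
\end{equation}
Here $C_0$ is independent of $q,q'$, and we take it larger than all $|u_q|$. Consider the nonempty compact convex sets
\[
F(q)=\{u\in\V_q\cap(e+V)\ |\ |u|\leq2^nC_0\},\qquad q\in U' .
\]

Let $T\subset U'$ have at most $2^n$ points. Choose a spanning tree of $T$ of least total length, and a root. Define sections $Z_q$ of $\W$, for $q\in T$, by setting $Z_q=0$ at the root and $Z_{q'}=Z_q+X_{q,q'}$ whenever $q'$ is a child of $q$. Then $\|Z_q\|\leq(2^n-1)C_0$, so $f(q)=u_q+Z_q(q)$ lies in $F(q)$. Along an edge, \eqref{E:edge} gives
\[
|f(q')-f(q)|\leq C_0|q-q'|+|Z_q(q')-Z_q(q)|\leq2^nC_0|q-q'| .
\]
By minimality of the tree, no edge on the path between two points of $T$ is longer than their distance. So $f$ is $4^nC_0$-Lipschitz on $T$.

By Theorem \ref{T:finite}, $F$ has a Lipschitz selection on $U'$. This is a Lipschitz vertical field, and its value at $p$ is $e$ because $\V_p=\R^k$. Thus $p$ satisfies (i). By Lemma \ref{L:ext} it then satisfies (ii), contrary to the choice of $p$. So every point is good. Multiplying by cutoff functions, and recalling Proposition \ref{P:C11}, we obtain the theorem.
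\end{proof}

\begin{remark}\label{R:sharp}
Let $M$ be the complement of a closed ray in $\R^2$, partitioned by the distance to the ray (cf.\ \cite[Section 1.3]{LW24}). This is a transnormal system. Each leaf consists of a semicircle and two half-lines, so it is not $C^2$, and hence it is not spanned by $C^1$ vector fields. See \cite{BG00} for this phenomenon in complete manifolds.
\end{remark}

\section{The Slice Theorem}\label{S:slice}

We now prove Theorem \ref{MT:slice}. We follow the plan of \cite[Section 3]{MR19}, with flows of Lipschitz vertical fields in the role of linearized flows.

\subsection{Local models}

\begin{proof}[Proof of Theorem \ref{MT:slice}a)]
The statement about $\F^p_0$ is Proposition \ref{P:slice}. By Theorem \ref{MT:fields}, there are Lipschitz vertical fields $X_1,\ldots,X_k$ with $X_i(p)=e_i$. Let $\psi_t$ be the time one map of $\sum t_iX_i$, and define
\[
\Phi(t,v)=\psi_t(\exp_pv),\qquad(t,v)\in\R^k\times V .
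\]
By Gronwall's inequality $\Phi$ is Lipschitz near $0$. In the smooth chart,
\[
\Phi(t,v)-(t,v)=\sum_it_i\int_0^1\big(X_i(\Phi(\tau t,v))-e_i\big)\,d\tau .
\]
Each summand is a product of two Lipschitz functions that vanish at the origin. Hence $\Lip(\Phi-\id)\leq Cr$ on the ball of radius $r$. So $\Phi$ is a homeomorphism near $0$, with the required bi-Lipschitz constant. The points $\Phi(t,v)$ and $\exp_pv$ lie in the same leaf. Therefore a path $\Phi(t(s),v(s))$ is leafwise if and only if $v(s)$ is.
\end{proof}

\begin{remark}
If $\F$ is given by a transnormal submetry $\sigma:M\to Y$, then
\[
\sigma(\Phi(t,v))=\sigma(\exp_pv)=\exp_{\sigma(p)}(D_p\sigma(v))
\]
near the origin. So $\Phi$ and the exponential map of $Y$ identify $\sigma$ near $p$ with its differential.
\end{remark}

Call a map $\nu_qL\to\nu_{q'}L$ \emph{admissible} if it is a foliated bi-Lipschitz homeomorphism between the slice foliations, preserves the norm, commutes with homotheties, and keeps each point in its leaf of $\nu\F$. Let $K$ be the group of admissible maps $V\to V$, with the compact-open topology.

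A principal $K$-bundle $Q$ over $L$ is \emph{Lipschitz} if it is given by transition functions $k_{\alpha\beta}$ for which the maps $(x,v)\mapsto k_{\alpha\beta}(x)v$ are locally Lipschitz. The partition $Q\times_K\F^p_0$ of $Q\times_KV$ is generated by the paths whose $V$-component is leafwise in each local trivialization.

\begin{proof}[Proof of Theorem \ref{MT:slice}b)]
Write $\Theta^{-1}\Phi(t,v)=(x(t,v),v'(t,v))$. Near $0$, both this map and $(t,v)\mapsto(x(t,v),v)$ differ from the identity by maps with small Lipschitz constant. Composing the first with the inverse of the second, we get a bi-Lipschitz map $(x,v)\mapsto(x,\sigma_x(v))$ with
\[
\Theta(x,\sigma_x(v))=\Phi(t(x,v),v).
\]
Since $d_P$ is basic, $|\sigma_x(v)|=|v|$. Fix a small $r>0$, and let $B=\{|x|<r\}$. For $x\in B$, the map $\sigma_x$ takes the sphere of radius $r$ injectively into itself, and hence onto itself. Define
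\[
\tau:B\times V\to\nu L|_B,\qquad\tau(x,\lambda v)=(x,\lambda\sigma_x(v))\quad\text{for }|v|=r,\ \lambda\geq0 .
\]
This is a locally bi-Lipschitz homeomorphism. A path $\tau(x(s),v(s))$ is leafwise if and only if $v(s)$ is. Indeed, both conditions force $|v(s)|$ to be constant and are invariant under homotheties, and for $|v(s)|=r$ they are equivalent by part a). In particular, each map $\tau(x,\cdot)$ is admissible.

The same construction applies at every $q\in L$, with fiber $\nu_qL$. As $L$ is connected, it follows that there is an admissible map $V\to\nu_qL$ for every $q$. Composing with these, we obtain trivializations with fiber $V$ that cover $\nu L$. Their transition functions take values in $K$ and define $Q$.
\end{proof}

\subsection{Tubes around closed leaves}

By Theorem \ref{MT:fields}, the flows of compactly supported Lipschitz vertical fields generate a group of homeomorphisms of $M$ which preserves each leaf. This group is transitive on each leaf, because $\Phi(\cdot,0)$ covers a neighbourhood of $p$ in $L$. Part c) of Theorem \ref{MT:slice} follows from part b) and the next proposition.

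\begin{proposition}[Tubes]\label{P:tube}
Let $M$ be complete and $L$ a closed leaf. For small $\epsilon>0$, the normal exponential map is a foliated, locally bi-Lipschitz homeomorphism from $\nu^\epsilon L$ onto $\{d_L<\epsilon\}$.
\end{proposition}

\begin{proof}
Assume $L\neq M$. By Baire's theorem, some compact disc in $L$ has an interior point for the subspace topology. So $L$ is embedded near that point, and by transitivity it is embedded everywhere. Fix $p\in L$, and choose $\epsilon$ such that $d_L(\exp_pv)=|v|$ for all $v\in V$ with $|v|\leq2\epsilon$. By Lemma \ref{L:basic}, $d_L$ is basic on $M$, and so is the distance $g$ to the set $\{d_L\geq2\epsilon\}$.

By part b), any unit vector $v'\in\nu L$ is joined by a leafwise path to a unit vector $v\in V$. For small $t>0$ we get
\[
g(\exp tv')=g(\exp tv)=2\epsilon-t .
\]
Follow the geodesic with velocity $v'$ up to time $t$, and then a shortest path to $\{d_L\geq2\epsilon\}$. The result has length $2\epsilon$, so it is a shortest path from $L$, and it has no corner. Thus all geodesics normal to $L$ realize $d_L$ up to length $2\epsilon$. It follows that $\exp:\nu^\epsilon L\to\{d_L<\epsilon\}$ is a bijection.

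On $\{0<d_L<2\epsilon\}$ the function $d_L=2\epsilon-g$ is locally both semiconcave and semiconvex, and hence $C^{1,1}$. Near $L$ we already know that $\frac12d_L^2$ is $C^{1,1}$. The inverse of $\exp$ is obtained by applying the geodesic flow for time $-1$ to $\nabla(\frac12d_L^2)$, so it is locally Lipschitz.

Finally, let $c$ be a path in $\nu^\epsilon L$, and consider the set of $\lambda\in(0,1]$ for which $\exp(\lambda c)$ is leafwise. This set is closed. It is also open, since homotheties with ratio close to $1$ are foliated near each point of the tube, by \eqref{E:hom} and Lemma \ref{L:min} with $\phi=\frac12d_L^2$. So $c$ is leafwise if and only if $\exp(c)$ is.
\end{proof}

\section{Applications}\label{S:appl}

\subsection{Leaf closures}

A partition of $M$ into pairwise equidistant closed sets is the same as the set of fibers of a submetry. We use three known facts.
\begin{itemize}
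\item Fibers of submetries have positive reach \cite[Theorem 1.1]{KL22}.
\item A nonempty set of positive reach has a nonempty relatively open subset which is a topological manifold. See \cite[Remark 4.20]{Fed59} and \cite[Section 7]{RZ17} for $\R^n$, and \cite{Ban82} for the independence of positive reach from the metric.
\item If all fibers of a submetry are topological manifolds, then it is transnormal: the fibers are $C^{1,1}$ submanifolds, and geodesics normal to one fiber remain normal to the fibers \cite[Theorem 1.9]{KL22}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{MT:closure}]
Flows of compactly supported Lipschitz vertical fields preserve each leaf closure $\bar L$, so $\bar L$ is a union of leaves. By Lemma \ref{L:basic}, $d_{\bar L}$ is constant on leaves, and by continuity on leaf closures. Hence two leaf closures that meet are equal, and the leaf closures are the fibers of a submetry.

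The set of points near which $\bar L$ is a topological manifold is open in $\bar L$, and it is nonempty by the first two facts. It is invariant under the flows, so it is a union of leaves. Every leaf in $\bar L$ is dense in $\bar L$, and therefore meets this set. So $\bar L$ is a topological manifold, and the third fact finishes the proof.
\end{proof}

\subsection{Smooth leaves}

The first step of the next proof is the linearization of \cite{Mol88,MR19}, carried out in a single fiber.

\begin{proof}[Proof of Theorem \ref{MT:smooth}]
Define $\Theta$ using a smooth orthonormal normal frame, so that it is a smooth chart. It identifies $\nu\F$, over a small ball $B\subset L$, with a partition of $B\times V$ into smooth submanifolds that is invariant under homotheties. Denote the tangent spaces of this partition by $\tilde\V$, and put
\[
\A_x=\{(u,A)\in\R^k\times\mathfrak{so}(V)\ |\ (u,Av)\in\tilde\V_{(x,v)}\text{ for all }v\in V\}.
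\]
Let $X=(X',X'')$ be a vertical field which is differentiable at $(x,0)$, with value $(u,0)$ there. The vectors $(X'(x,\lambda v),\lambda^{-1}X''(x,\lambda v))$ lie in $\tilde\V_{(x,v)}$. As $\lambda\to0$ they converge to $(u,Av)$, with $A$ linear, and $A$ is skew-symmetric because $|v|$ is basic. So the projection $\A_x\to\R^k$ is onto. Its kernel consists of the linear vertical fields of the slice foliation $\F^x_0$. Hence $\dim\A_x$ depends only on the isometry type of $\F^x_0$.

Through each point $(x_0,v_0)$ there is a smooth local section $x\mapsto(x,v(x))$ contained in a leaf. The condition $(u,Av(x))\in\tilde\V_{(x,v(x))}$ is a linear system with smooth coefficients, satisfied by $\A_x$. Finitely many such systems cut out $\A_{x_0}$. Therefore $\dim\A_x$ is upper semicontinuous, and $\A$ is a smooth vector bundle over the open set $B'\subset B$ where this dimension is minimal. Its smooth sections are smooth vertical fields whose flows are orthogonal on the fibers. So the slice foliations over a component $B''$ of $B'$ are all isometric.

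Let $x_0,x_j\in B''$ with $x_j\to x\in B$. Choose foliated linear isometries $g_j$ from $\F^{x_0}_0$ to $\F^{x_j}_0$, converging to some $g\in\OO(V)$. Theorem \ref{MT:slice}b) provides foliated homeomorphisms $\kappa_j$ from $\F^{x_j}_0$ to $\F^x_0$ with $\kappa_j^{\pm1}\to\id$ locally uniformly. Then $(\kappa_jg_j)^{\pm1}\to g^{\pm1}$, so $g$ is a foliated isometry from $\F^{x_0}_0$ to $\F^x_0$. Hence $x\in B'$, and we conclude that $B''=B$.

Thus there are smooth vertical fields $X_i(x,v)=(e_i,A_i(x)v)$, with $A_i(x)\in\mathfrak{so}(V)$. If we use them in Section \ref{S:slice}, then $\Phi$ and $\tau$ are diffeomorphisms, and all the admissible maps that occur are orthogonal. The map in Proposition \ref{P:tube} is smooth and locally bi-Lipschitz, so it is a diffeomorphism. Finally, after multiplication by a cutoff function, the $X_i$ are smooth vertical fields on $M$ that span $T_pL$. This proves the last statement.
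\end{proof}

\begin{thebibliography}{AIMS22}

\bibitem[AIMS22]{AIMS22}
M.~M. Alexandrino, M.~K. Inagaki, M.~de Melo, and I.~Struchiner.
Lie groupoids and semi-local models of singular Riemannian foliations.
\emph{Ann. Global Anal. Geom.}, 61:593--619, 2022.

\bibitem[AR17]{AR17}
M.~M. Alexandrino and M.~Radeschi.
Closure of singular foliations: the proof of Molino's conjecture.
\emph{Compos. Math.}, 153:2577--2590, 2017.

\bibitem[Ban82]{Ban82}
V.~Bangert.
Sets with positive reach.
\emph{Arch. Math.}, 38:54--57, 1982.

\bibitem[BG00]{BG00}
V.~N. Berestovskii and L.~Guijarro.
A metric characterization of Riemannian submersions.
\emph{Ann. Global Anal. Geom.}, 18:577--588, 2000.

\bibitem[Bol73]{Bol73}
J.~Bolton.
Transnormal systems.
\emph{Quart. J. Math. Oxford Ser. (2)}, 24:385--395, 1973.

\bibitem[Dan66]{Dan66}
J.~M. Danskin.
The theory of max-min, with applications.
\emph{SIAM J. Appl. Math.}, 14:641--664, 1966.

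\bibitem[Fed59]{Fed59}
H.~Federer.
Curvature measures.
\emph{Trans. Amer. Math. Soc.}, 93:418--491, 1959.

\bibitem[FS18]{FS18}
C.~Fefferman and P.~Shvartsman.
Sharp finiteness principles for Lipschitz selections.
\emph{Geom. Funct. Anal.}, 28:1641--1705, 2018.

\bibitem[KL22]{KL22}
V.~Kapovitch and A.~Lytchak.
Structure of submetries.
\emph{Geom. Topol.}, 26:2649--2711, 2022. arXiv:2007.01325.

\bibitem[LW24]{LW24}
A.~Lytchak and B.~Wilking.
Smoothness of submetries.
arXiv:2411.15324, 2024.

\bibitem[MSS26]{MSS26}
M.~de Melo, L.~Ribeiro dos Santos, and I.~Struchiner.
Reeb stability for singular Riemannian foliations.
arXiv:2611.33609, 2026.

\bibitem[MR19]{MR19}
R.~A.~E. Mendes and M.~Radeschi.
A slice theorem for singular Riemannian foliations, with applications.
\emph{Trans. Amer. Math. Soc.}, 371:4931--4949, 2019. arXiv:1511.06174.

\bibitem[MR20]{MR20}
R.~A.~E. Mendes and M.~Radeschi.
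Laplacian algebras, manifold submetries and the Inverse Invariant Theory Problem.
\emph{Geom. Funct. Anal.}, 30:536--573, 2020.

\bibitem[Mol88]{Mol88}
P.~Molino.
\emph{Riemannian foliations}.
Progress in Mathematics 73, Birkh\"auser, Boston, 1988.

\bibitem[Mos85]{Mos85}
T.~Mostowski.
Lipschitz equisingularity.
\emph{Dissertationes Math.}, 243, 1985.

\bibitem[RZ17]{RZ17}
J.~Rataj and L.~Zaj\'{\i}\v{c}ek.
On the structure of sets with positive reach.
\emph{Math. Nachr.}, 290:1806--1829, 2017.

\bibitem[Wil07]{Wil07}
B.~Wilking.
A duality theorem for Riemannian foliations in nonnegative sectional curvature.
\emph{Geom. Funct. Anal.}, 17:1297--1320, 2007.

\end{thebibliography}

\end{document}
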